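\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hyp}[theorem]{Hypothesis}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\Iu}{I^{\mathrm{u}}}
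\newcommand{\Is}{I^{\mathrm{s}}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tp}{top}

\title[Vanishing ideals of long binary hidden Markov models]{Long binary hidden Markov models have vanishing ideals generated in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hidden Markov model describes noisy observations of a Markov chain, with the same transition and emission matrices at every step. We show that the vanishing ideal of every sufficiently long binary hidden Markov model is generated in degree at most three, with or without stochastic constraints on the parameters. Cubics are necessary, so conjectures of Bray--Morton and of Czapli\'nski--Micha{\l}ek--Seynnaeve on quadratic generation are false. The proof uses a completion of the model by traces and a Markov basis for an associated monomial map.
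\end{abstract}

\keywords{hidden Markov models, matrix product states, vanishing ideals, trace algebras, Markov bases, Hankel matrices}

\maketitle

\section{Introduction}

Hidden Markov models are statistical models for sequences in which each observed letter depends on the current state of an unobserved Markov chain. They are standard tools in speech recognition \cite{Rab} and in biological sequence analysis \cite{DEKM}. The parameters of all steps are tied together. As a result, the model for binary words of length $n$ has bounded dimension, although it lies in a space with $2^n$ coordinates. Its implicitization is one of the early problems of algebraic statistics \cite{PS04,BM}.

Suppose that the hidden and the observed variables are binary. If every step has its own parameters, we obtain the general Markov model on a caterpillar tree. Allman and Rhodes proved that the ideal of this \emph{untied} model is generated by the $3\times3$ minors of flattenings \cite{AR}; see \cite{DK,HPSS} for generalizations. Much less is known when the parameters are tied. We write $\Is_n$ for the ideal of the usual model, whose parameters are stochastic, and $\Iu_n$ for the ideal of the model with unconstrained parameters. The latter is also the ideal of translation invariant binary matrix product states with open boundary \cite{CM}.

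The ideal $\Iu_3$ is generated by one quartic \cite{PS04,CM}. Bray and Morton computed many further invariants, and conjectured that linear and quadratic generators suffice for long chains \cite[Conjecture 11.9]{BM}. With this conjecture in view, Sch\"onhuth proved a set-theoretic theorem that lifts descriptions of the model from length $n$ to length $n+1$, and left the ideal-theoretic version open \cite{Sch09}. He also found determinantal equations that generate $\Is_3$ \cite{Sch13}. Critch computed that $\Is_4$ has $21$ quadrics and $29$ cubics as minimal generators, and reported that $\Is_5$ was out of reach \cite{Cri}. Czapli\'nski, Micha{\l}ek and Seynnaeve later conjectured eventual quadratic generation for uniform matrix product states with periodic boundary \cite[Conjecture 3.25]{CMS}. To our knowledge, no degree bound independent of $n$ was known for $\Is_n$ or $\Iu_n$. Our main result gives the exact bound for long chains.

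\begin{theorem}\label{thm:intro}
There is an integer $n_0$ such that the following hold for all $n\ge n_0$.
\begin{enumerate}
\item The ideal $\Is_n$ is generated in degree at most three.
\item The ideal $\Iu_n$ is generated by linear forms, quadrics, and the ideal of the untied model.
\item The ideal of the unconstrained model with two hidden states and any number $m\ge2$ of observed states is generated in degree at most three.
\end{enumerate}
For $n\geq 4$, none of these ideals is generated in degree at most two.
\end{theorem}

The last assertion has a short proof, which also disproves the periodic conjecture (Proposition~\ref{prop:lower}). The work lies in the upper bound. The form of Theorem~\ref{thm:intro}(2) was suggested by the paper of Coons, Maraj, Misra and Sorea on Gaussian graphical models with tied parameters \cite{CMMS}. They write the tied ideal as the sum of the untied ideal and the ideal of a completion that is closed under Jordan multiplication, and they prove the equality with Markov moves for a monomial map. In our setting, Jordan multiplication of the commutator of the two matrices of the model has the same effect as multiplication by a trace. We complete the model by adjoining traces. After a linear change of coordinates, all but $n+1$ coordinates are then either zero or monomials, and their Markov moves pass traces from one word to another. We control the remaining $n+1$ coordinates with two degenerations and two ideals that depend only on the parity of $n$.

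Several other ingredients have earlier sources. The underlying property of the commutator ideal is due to Formanek, Halpin and Li \cite{FHL}. Traces were used to parametrize these models in \cite{Cri,CM}, and linear invariants were related to polynomial identities of matrices in \cite{NV}. The balanced subrings below are diagonal subalgebras in the sense of \cite{CHTV}.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} defines the models, proves the lower bound and collects facts about Hankel matrices. In Section~\ref{sec:completion} we construct the completion and find its Markov basis. Section~\ref{sec:properties} studies the two degenerations and the two auxiliary ideals. We prove the upper bound in Section~\ref{sec:main}, which ends with some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{The vanishing ideal of a hidden Markov model}
Consider $k$ hidden states and observed states $0,\dots,m-1$. Let $\pi$, $T$ and $E$ be matrices of sizes $1\times k$, $k\times k$ and $k\times m$. Let $E_j$ be the diagonal matrix formed from column $j$ of $E$, and let $\mathbf 1$ be the all-ones column. For a word $w$ of length $n$, put
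\begin{equation}\label{eq:hmm}
p_w=\pi E_{w_1}TE_{w_2}T\cdots TE_{w_n}\mathbf 1 .
\end{equation}

\begin{definition}
The \emph{stochastic model} is the set of tensors \eqref{eq:hmm} for which the rows of $\pi,T,E$ are probability vectors. In the \emph{unconstrained model}, the parameters are arbitrary complex numbers. The \emph{vanishing ideal} of a model is the ideal of $\C[p]$ generated by the homogeneous polynomials that vanish on it. For $k=m=2$ we denote the two vanishing ideals by $\Is_n$ and $\Iu_n$.
\end{definition}

The $j$-th \emph{flattening} of $p$ is the matrix $(p_{ww'})$, where $w$ has length $j$ and $w'$ has length $n-j$. It has rank at most $k$ on both models. For $k\times k$ matrices $A_0,\dots,A_{m-1}$ we write $A_w=A_{w_1}\cdots A_{w_n}$. The \emph{periodic model} of \cite{CMS} consists of the tensors $p_w=\tr A_w$, and its flattenings have rank at most $k^2$.

The lower bound is an instance of the familiar fact that the $k$-th secant variety of a variety has no equations of degree at most $k$ in its linear span.

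\begin{prop}\label{prop:lower}
Let $k,m\ge2$ and $n\ge 2k$. The vanishing ideals of the stochastic and unconstrained models are not generated in degree at most $k$. This remains true if $\pi$ is required to be uniform. It also holds for the periodic model when $n\ge 2k^2$.
\end{prop}

\begin{proof}
Take $\pi$ uniform and $T$ the identity, or take diagonal $A_j$ in the periodic case. Up to a scalar, each model then contains every sum of $k$ tensors $\xi^{\otimes n}$ with $\xi$ a probability vector. Choose such vectors $\xi_1,\dots,\xi_N$ whose powers span the symmetric tensors. Let $F$ be a homogeneous invariant of degree at most $k$. Then $F(\sum b_i\xi_i^{\otimes n})=0$ for all nonnegative integers $b_i$ with sum $k$. A polynomial of degree at most $k$ on the hyperplane $\sum b_i=k$ is determined by its values at these points. Hence $F$ vanishes on all symmetric tensors.

On the other hand, the middle flattening of a generic symmetric tensor contains a generic square Hankel matrix of size $\lfloor n/2\rfloor+1$. So its rank exceeds the bound that holds on the model.
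\end{proof}

From now on $k=m=2$, except in Corollary~\ref{cor:alphabet} and the discussion. We treat two cases in parallel.
\begin{enumerate}
\item[(U)] The $2\times2$ matrices $A_0,A_1$, the row $u$ and the column $v$ have independent indeterminate entries.
\item[(S)] For indeterminates $a,e,t,c,q,u_1,u_2$, we have
\[
A_0=\begin{pmatrix}a&c\\0&a+e\end{pmatrix},\quad
A_1=\begin{pmatrix}0&-q\\1&t\end{pmatrix},\quad
u=(u_1,u_2),\quad v=\begin{pmatrix}1\\0\end{pmatrix}.
\]
\end{enumerate}
Let $\Omega$ be the polynomial ring in these indeterminates, and write $\ev{M}=uMv$. The next lemma is standard; compare \cite{Sch09,CM}.

\begin{lemma}\label{lem:matrix}
The kernel $I_n$ of the map $\C[p]\to\Omega$, $p_w\mapsto\ev{A_w}$, is $\Iu_n$ in case \textup{(U)}. In case \textup{(S)} it is $\Is_n$, up to a linear change of coordinates.
\end{lemma}

\begin{proof}
If $T$ is invertible, then \eqref{eq:hmm} equals $\pi A_wv$ for $A_j=E_jT$ and $v=T^{-1}\mathbf 1$. Conversely, take a generic tuple $(u,A_0,A_1,v)$ and put $T=A_0+A_1$. In a suitable basis $A_1T^{-1}$ is diagonal and $Tv=\mathbf 1$. This gives \eqref{eq:hmm} with $E_0+E_1$ equal to the identity, and proves the first claim.

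If in addition $Tv=v$, then the rows of $T$ and $E$ sum to one. Stochastic matrices are Zariski dense among such matrices. Scaling $u$, or both $A_j$ together, only scales $p$. So the closed cone over the stochastic model is parametrized by the tuples for which $v$ is an eigenvector of $T$. Replacing $(A_0,A_1)$ by $(T,A_1)$ is a linear change of the coordinates $p_w$. The basis $v,A_1v$ now gives case (S).
\end{proof}

The ring $\Omega$ has two gradings. The \emph{degree} is the degree in the entries of $u$. The \emph{length} is chosen so that $\ev{A_w}$ has the same length as $w$. In case (U) it is the degree in the entries of $A_0$ and $A_1$. In case (S), the variables $a,e,t,u_2$ have length one, $c$ and $q$ have length two, and $u_1$ has length zero.

\subsection{Hankel matrices}
Let $n\ge4$ and let $h_0,\dots,h_n$ be new variables. Consider the Hankel matrix with columns $\bh_i=(h_i,h_{i+1},h_{i+2})^T$ for $0\le i\le n-2$. Let $H_2$ and $H_3$ be its ideals of $2\times2$ and $3\times3$ minors. For $\alpha=(\alpha_0,\alpha_1)$ put $\alpha^{[n]}=(\alpha_0^{n-i}\alpha_1^i)_{i=0}^n$. We use the following classical facts \cite[Theorem 1.45]{IK}. The ideal $H_2$ is the vanishing ideal of the points $h=\alpha^{[n]}$, and it is also generated by the binomials $h_ih_{j+1}-h_{i+1}h_j$. The ideal $H_3$ is the vanishing ideal of the points
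\begin{equation}\label{eq:secant}
h=\rho\,\alpha^{[n]}+\sigma\,\beta^{[n]}.
\end{equation}
Set $\eta=\alpha_0\beta_1-\alpha_1\beta_0$ and $\alpha*\beta=(\alpha_0\beta_0,\ \alpha_0\beta_1+\alpha_1\beta_0,\ \alpha_1\beta_1)$. For a vector $\mathbf b=(b_0,b_1,b_2)^T$ and variables $r_0,r_1,r_2$, set $\ell(\mathbf b)=b_0r_2-b_1r_1+b_2r_0$.

\begin{lemma}\label{lem:mu}
There is a linear bijection $\mu$ from $\C[r]_{n-2}$ to the space of quadrics in $H_2$ such that $\mu(G)$ takes the value $\rho\sigma\eta^2G(\alpha*\beta)$ at \eqref{eq:secant}. Moreover, $\C[r]_{n-3}$ has a basis $G_{ij}$, $0\le i<j\le n-2$, with
\[
\mu(G_{ij}\,\ell(\mathbf b))=\det(\bh_i,\bh_j,\mathbf b).
\]
\end{lemma}

\begin{proof}
The entries of $\alpha*\beta$ are algebraically independent. By a dimension count, the forms of degree $n-3$ in them are all the forms of bidegree $(n-3,n-3)$ that are symmetric in $\alpha$ and $\beta$. So we may define $G_{ij}$ by
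\[
\eta\, G_{ij}(\alpha*\beta)=\alpha^{[n-2]}_i\beta^{[n-2]}_j-\alpha^{[n-2]}_j\beta^{[n-2]}_i .
\]
These $\binom{n-1}{2}$ forms are linearly independent, so they are a basis. Expanding the determinant shows that $\det(\bh_i,\bh_j,\mathbf b)$ takes the value $\rho\sigma\eta^2\,(G_{ij}\ell(\mathbf b))(\alpha*\beta)$ at \eqref{eq:secant}. The determinants span the quadrics in $H_2$, and the products $G_{ij}\ell(\mathbf b)$ span $\C[r]_{n-2}$. Finally, a quadric is determined by its values at \eqref{eq:secant}, because $H_3$ contains no nonzero quadric.
\end{proof}

\section{The Completion and its Markov Basis}\label{sec:completion}

Let $\cT$ be the algebra generated by $A_0$, $A_1$ and the traces of their products, graded by length. Put $C=A_0A_1-A_1A_0$, and write $\overline M=\tr M-M$ for the adjugate of $M$. Since $C$ is traceless, $C^2$ is a scalar $\Delta$. Let $A$ be a linear combination of $A_0$ and $A_1$. Then $AC$ is traceless too, so $AC=C\overline A$. Therefore
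\begin{equation}\label{eq:jordan}
(\tr A)\,C=AC+CA,\qquad (\det A)\,C=ACA .
\end{equation}
Let $A_i^\circ$ be the traceless part of $A_i$, and put $t_i=\tr A_i$ and $g_{ij}=\frac12\tr(A_i^\circ A_j^\circ)$. The Cayley--Hamilton theorem gives $A_i^\circ A_j^\circ+A_j^\circ A_i^\circ=2g_{ij}$. It follows that $\cT$ is spanned by $1,A_0^\circ,A_1^\circ,C$ over $\C[t_i,g_{ij}]$, and that
\begin{equation}\label{eq:clifford}
\Delta=4(g_{01}^2-g_{00}g_{11}),\qquad CA_i^\circ=2(g_{i1}A_0^\circ-g_{i0}A_1^\circ).
\end{equation}
The elements $\tr A$ and $\det A$ generate $\C[t_i,g_{ij}]$. Hence \eqref{eq:jordan} yields the following fact from~\cite{FHL}.

\begin{lemma}\label{lem:FHL}
The set $C\cT$ is a two-sided ideal of $\cT$ with commutative quotient. It is spanned over $\C$ by the products $A_wCA_{w'}$.
\end{lemma}

We now single out some elements of $\Omega$. The \emph{short variables} have length one, the \emph{long variables} have length two, and both have degree zero. The \emph{heads} have degree one.
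\[
\begin{array}{c|c|c|c}
&\text{short variables}&\text{long variables}&\text{heads}\\\hline
\text{(U)}&t_0,\ t_1&g_{00},\ g_{01},\ g_{11}&x=\ev{C},\ \ y_i=\ev{CA_i^\circ},\ \ z=\ev{C^2}\\
\text{(S)}&a,\ e,\ t&c,\ q&x=\ev{C},\ \ y=\ev{CA_1}
\end{array}
\]
In both cases $\ev{C\cT}$ is the module generated by the heads over the short and long variables. This is clear in case (U). In case (S), the module $\cT v$ is spanned over the traces by $v,av,A_1v,aA_1v$. The element $a$ satisfies a monic quadratic equation over the traces, and together with them it generates $\C[a,e,t,c,q]$. This proves the claim. For later use, we record that in case (S)
\begin{equation}\label{eq:CS}
C=\begin{pmatrix}c&ct+qe\\e&-c\end{pmatrix},\qquad \Delta=c^2+cet+qe^2,\qquad (x,y)=uC .
\end{equation}

Fix the parity of $n$. A head is \emph{even} if its length is congruent to $n$ modulo two, and \emph{odd} otherwise. In case (S) there is exactly one odd head, which we call $f$. All congruences between lengths below are modulo two.

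\begin{definition}
Let $\tQ$ be the polynomial ring in the short variables, long variables and heads, regarded as independent symbols. The \emph{weight} of a monomial is its number of short variables minus its number of odd heads. Let $Q\subset\tQ$ be spanned by the monomials of even nonnegative weight. Let $\tB$ and $B$ be the images of $\tQ$ and $Q$ in $\Omega$. We call $B$ the \emph{completion}.
\end{definition}

A \emph{packet} is a long variable or a product of two short variables. A \emph{seed} is an even head, or an odd head times a short variable. Seeds have length at most five. The monomials of $Q$ are exactly the products of seeds and packets, so $B$ is a finitely generated algebra. It depends only on the parity of $n$. Its degree zero part $Z$ is generated by the packets, and we let $Z_+$ be the ideal of $Z$ that they generate. The degree one part of $B$ is spanned by the elements $\ev N$ with $N\in C\cT$ of length congruent to $n$.

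\begin{lemma}\label{lem:B}
In case \textup{(S)}, we have $\tB=\tQ$ and $B=Q$. In case \textup{(U)}, we have $\tB=\tQ/(\theta)$ and $B=Q/(t_0^2\theta,t_0t_1\theta,t_1^2\theta)$, where
\[
\theta=z^2-\Delta x^2-4(g_{11}y_0^2-2g_{01}y_0y_1+g_{00}y_1^2).
\]
In both cases $\Delta\tB\cap B=\Delta B$.
\end{lemma}

\begin{proof}
The lowest weight occurring in a polynomial is additive under multiplication. All terms of $\Delta$ have even weight, and the lowest weight is zero. Hence $\Delta\tQ\cap Q=\Delta Q$. In case (S), the heads are algebraically independent over the short and long variables by \eqref{eq:CS}, so we are done.

In case (U), the traceless matrix $X=2vuC-x$ satisfies $X^2=x^2$. Consider the bilinear form $\frac12\tr(MN)$ on traceless matrices. The basis $A_0^\circ,A_1^\circ,C$ has Gram matrix $\diag((g_{ij}),\Delta)$, and its pairings with $X$ are $y_0,y_1,z$. Expanding $X$ in this basis gives $\theta=0$. For fixed generic $A_0,A_1$, the heads are linear coordinates of the matrix $vu$, which ranges over a variety of dimension three. The five elements $t_i,g_{ij}$ are algebraically independent, so $\tB$ has dimension eight. Since $\theta$ is irreducible, $\tB=\tQ/(\theta)$.

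The polynomial $\theta$ has nonzero components of weights $0$ and $-2$, even modulo $\Delta$. So $F\theta\in Q$ if and only if every term of $F$ has even weight at least two, that is, $F\in\sum t_it_jQ$. This describes $B$. Finally, let $F=\Delta F'+\theta F''$ lie in $Q$. We may assume that $F'$ and $F''$ involve only even weights. The ring $\tQ/(\Delta)$ is a domain graded by weight. Hence the components of $F''$ of weight less than two are divisible by $\Delta$, and we may absorb them into $F'$. Then $\Delta F'\in Q$, so $F'\in Q$.
\end{proof}

Let $P=B[h_0,\dots,h_n]$, where each $h_i$ has degree one and length $n$. If $G$ is homogeneous for degree and length, its \emph{excess} $\ex(G)$ is its length minus $n$ times its degree. Excess and weight have the same parity. A sum of elements of excess zero is \emph{balanced}. The balanced elements form subrings $Q^\bal$, $B^\bal$ and $P^\bal=B^\bal[h]$. We assume from now on that $n\ge5$.

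\begin{lemma}\label{lem:markov}
The ring $Q^\bal$ is generated by its monomials of degree one. The monomial map that they define has a quadratic Markov basis. Its moves exchange, between two factors, either two short variables, or two long variables, or a pair of short variables and a long variable.
\end{lemma}

\begin{proof}
Write a balanced monomial as a product of seeds and packets. We can distribute the packets so that each seed is padded to length $n$. This proves the first claim.

By \cite[Theorem 3.1]{DS}, it remains to connect any two factorizations by moves. Each factor contains one head, so we can pair factors with equal heads. In paired factors, the numbers of short variables have the same parity. Suppose that one factor has more short variables than its partner. Since the totals agree, another factor of the same factorization has fewer than its partner, and so it contains a long variable. A move of the third kind reduces the discrepancy. When all these numbers agree, moves of the first two kinds finish the job.
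\end{proof}

The next two lemmas let us pass between $B$ and its balanced part.

\begin{lemma}\label{lem:count}
Let $G\in P$ be homogeneous for degree and length, with $\ex(G)\le n-5$. The balanced multiples of $G$ are generated over $P^\bal$ by balanced elements $bG$, where $b\in B$ has degree zero if $\ex(G)\le0$, and degree one otherwise. The same holds with $Q$ in place of $P$ and $B$.
\end{lemma}

\begin{proof}
Consider a product of seeds, packets and variables $h_i$ with excess $-\ex(G)$. These three kinds of factors have excess at most $5-n$, equal to $2$, and equal to $0$. If $\ex(G)\le0$, then the product contains at least $-\ex(G)/2$ packets, and we take $b$ to be a product of that many. If $\ex(G)>0$, then it contains a seed $b_0$, and the first case applies to $b_0G$.
\end{proof}

We say that two ideals of a polynomial ring over $B$ \emph{agree locally} if their localizations are equal at every prime $\fp\ne Z_+$ of $Z$.

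\begin{lemma}\label{lem:local}
Adjoin to $B$ finitely many variables of degree and length zero. Let $\fa'\subseteq\fa$ be fixed ideals of this ring that are homogeneous for degree and length and agree locally. Then for $n\gg0$, every balanced element of $\fa$ of positive degree lies in $\fa'$.
\end{lemma}

\begin{proof}
The ideal $\fa$ has finitely many homogeneous generators, say of length at most $N'$. Local agreement gives $Z_+^N\fa\subseteq\fa'$ for some $N$. Express a balanced element of degree $j\ge1$ in these generators. Each monomial multiplier contains at most $j$ seeds, so it contains at least $(nj-5j-N')/2$ packets. This number is at least $N$ once $n\ge 2N+N'+5$.
\end{proof}

Put $\hat h_i=\ev{A_1^iA_0^{n-i}}$. Let $\cI$ be the kernel of the $B$-algebra map $P\to\Omega$ given by $h_i\mapsto\hat h_i$. Define $\kappa\colon\C[p]\to P^\bal$ by
\[
\kappa(p_w)=h_i+\ev{A_w-A_1^iA_0^{n-i}},
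\]
where $i$ is the number of ones in $w$. We extend the notation $p_w$ linearly to noncommutative polynomials $X$ of length $n$. If $X$ lies in the commutator ideal, then $\kappa(p_X)=\ev{X(A_0,A_1)}\in B$.

\begin{prop}\label{prop:kappa}
The map $\kappa$ is surjective, its kernel is generated in degree at most two, and $I_n=\kappa^{-1}(\cI)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:FHL}, the map $\kappa$ is surjective in degree one. The elements $t_it_j\theta$ have degree two and excess $10-2n\le0$. So Lemmas~\ref{lem:B}, \ref{lem:markov} and~\ref{lem:count} show that $B^\bal$ is generated in degree one with quadratic relations. The same is then true of $P^\bal$. The last claim holds because $\kappa(p_w)$ maps to $\ev{A_w}$ in $\Omega$.
\end{proof}

\begin{example}\label{ex:four}
The definitions also make sense for $n=4$. In case (S), the seeds are $x,ay,ey,ty$, and there are eight packets. So there are $11$ balanced monomials of degree one. With $h_0,\dots,h_4$ they account for all $16$ coordinates. Their $66$ pairwise products give $30+16+6=52$ distinct monomials. The Markov moves therefore provide $14$ independent quadrics in $\Is_4$.
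\end{example}

\section{Properties of the Completion}\label{sec:properties}

It remains to generate the balanced part of $\cI$. For $0\ne G\in P$, let $\tp(G)$ be the sum of its terms of highest degree in the variables $h_i$. In this section we find two conditions that top forms of elements of $\cI$ must satisfy, and we analyze their solutions.

\subsection{Two degenerations}
We define homomorphisms $\psi$ and $\psi'$ from $\tB$ to polynomial rings, together with some related data. Variables that are not mentioned are left unchanged, and $\gamma_0,\gamma_1$ and, in case (U), $y$ are new variables.
\[
\begin{array}{c|c|c}
&\text{(U)}&\text{(S)}\\\hline
\alpha,\ \beta&\alpha_i=t_i/2+\gamma_i,\ \ \beta_i=t_i/2-\gamma_i&\alpha_0=\beta_0=a,\ \ \alpha_1,\beta_1\text{ new variables}\\
\zeta&2(\gamma_1y_0-\gamma_0y_1)&e(y-\alpha_1x)\\
\psi&g_{ij}\mapsto\gamma_i\gamma_j,\ \ z\mapsto\zeta&t\mapsto\alpha_1+\beta_1,\ q\mapsto\alpha_1\beta_1,\ c\mapsto-e\alpha_1\\
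\psi'&\psi\text{, then }y_i\mapsto\gamma_iy&\psi\text{, then }e\mapsto0\\
(d_0,d_1,d_2)&(\det A_0,\ t_0t_1-\tr A_0A_1,\ \det A_1)&(a^2,\ at,\ q)\\
\tau^T&(\tr A_0^2,\ \tr A_0A_1,\ \tr A_1^2)&(0,\ at,\ t^2)
\end{array}
\]
In both cases $d_i\in Z$ and $\psi(d)=\alpha*\beta$. The value of $\ell(\tau)$ at $r=d$ is $\Delta$ in case (U) and zero in case (S). In case (U), let $\chi(M)$ be the upper left entry of $M\in\cT$ after the substitution $A_i=\diag(\alpha_i,\beta_i)$. This defines a graded surjection $\chi\colon\cT\to\C[t_0,t_1,\gamma_0,\gamma_1]$ that agrees with $\psi$ on traces. Note that $\Delta\hat h_i\in B$, since $\Delta=C^2$.

\begin{lemma}\label{lem:psi}
The kernel of $\psi$ is $\Delta\tB$, and $\psi(\Delta\hat h_i)=\zeta\,\alpha_0^{n-i}\alpha_1^i$. In case \textup{(U)}, we have $\psi(\Delta\ev M)=\zeta\chi(M)$ for all $M\in\cT$.
\end{lemma}

\begin{proof}
In case (U), write an element of the kernel as $F_0+zF_1$ with $F_0,F_1$ free of $z$. The images of the two summands have opposite parity in $\gamma$. So both vanish, and $\Delta$ divides $F_0$ and $F_1$. It suffices to check the formula for $\psi(\Delta\ev M)$ when $M$ is $1$, $C$ or $A_i^\circ$. The first two are clear, and the third follows from \eqref{eq:clifford}, which gives
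\begin{equation}\label{eq:w}
\Delta\ev{A_i^\circ}=2(g_{i1}y_0-g_{i0}y_1).
\end{equation}

In case (S), write an element of the kernel modulo $\Delta$ as $F_0+cF_1$ with $F_0,F_1$ free of $c$. Both $\psi(F_i)$ are symmetric in $\alpha_1,\beta_1$, which forces $F_0=F_1=0$. By \eqref{eq:CS} we have $\Delta u=(x,y)C$, so $\psi(\Delta u)=\zeta\cdot(1,\alpha_1)$. This is a left eigenvector of $\psi(A_1)$ with eigenvalue $\alpha_1$. Since $A_0v=av$, the formula follows.
\end{proof}

Let $\fc$ be the kernel of $\psi'$ on $B$, and put $\cA=B/\fc$. The map $\psi'$ embeds $\cA$ in a polynomial ring. That ring has an involution which fixes $\cA$ and exchanges $\alpha$ and $\beta$. In case (U), it changes the signs of $\gamma_0,\gamma_1$ and $y$.

\begin{lemma}\label{lem:c}
\leavevmode
\begin{enumerate}
\item In case \textup{(U)}, the ideal $\fc$ is generated by $\Delta$ and the elements $\Delta\ev M$ with $M$ of length congruent to $n$; length at most two suffices. In case \textup{(S)}, we have $\fc=(c,ae,e^2,te,ef)$.
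\item Let $\fp\ne Z_+$ be a prime of $Z$ that contains $\fc\cap Z$ and $d_0,d_1,d_2$. Then there is an index $i$ such that the coefficient of $r_i$ in $\ell(\tau)$ is not in $\fp$, and the two $d_j$ with $j\ne i$ form a regular sequence on $\cA_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In case (U), the kernel of $\psi'$ on $\tQ$ is generated by $z$ and the $2\times 2$ minors of
\[
\begin{pmatrix}g_{00}&g_{01}&y_0\\g_{01}&g_{11}&y_1\end{pmatrix},
\]
which generate the prime ideal of a cubic scroll. By \eqref{eq:w}, these four generators are $\Delta\ev1$, $\Delta$ and $\Delta\ev{A_i^\circ}$, up to scalars. Each is homogeneous of weight $0$ or $-1$. A monomial of positive odd weight lies in $t_0Q+t_1Q$. Hence $\fc$ is generated by the generators of weight $0$, and by the products of the others with $t_0$ and $t_1$. In case (S), the ideal $\fc$ is spanned by the products of seeds and packets that involve $c$ or $e$.

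(2) In case (U), the ideal $Z_+$ is generated by the $d_i$ and the $t_it_j$. By symmetry we may assume $t_0^2\notin\fp$. Then $\tr A_0^2=t_0^2-2d_0$ and $g_{00}=t_0^2/4-d_0$ are units in $Z_\fp$. The ring $Z[t_0^{-2}]$ is a polynomial ring in $t_0t_1,d_0,d_1,d_2$ over $\C[t_0^{\pm2}]$. The elements $\Delta,d_0,d_1$ generate $(d_0,d_1,d_2)Z_\fp$, so they form a regular sequence. Since $g_{00}$ is a unit, we can eliminate $y_1$, and $\cA_\fp$ is a polynomial ring in two seeds over $Z_\fp/(\Delta)$. Thus $i=2$ works.

In case (S) we must have $t^2\notin\fp$. The ring $\cA[t^{-2}]$ is a polynomial ring over $\C[t^{\pm2}]$ in $at$, $q$ and two seeds. Thus $i=0$ works.
\end{proof}

We apply $\psi$ and $\psi'$ to polynomials over $B$ coefficient by coefficient.

\begin{lemma}\label{lem:top}
Let $0\ne G\in\cI$ and $F=\tp(G)$. Then
\begin{enumerate}
\item $\psi(F)$ vanishes at $h=\alpha^{[n]}$, and
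\item $\psi'(F)$ vanishes at $h=\rho\alpha^{[n]}+\sigma\beta^{[n]}$, where $\rho,\sigma$ are indeterminates.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the $h$-degree of $F$. From $\Delta^jG(\hat h)=0$ we get $F(\Delta\hat h)\in\Delta B$. Lemma~\ref{lem:psi} now gives (1).

For (2), assign generic complex values to $\rho$, $\sigma$ and the variables in the target of $\psi'$. We construct parameters depending on $\varepsilon$ such that, as $\varepsilon\to0$, each $b\in\tB$ tends to $\psi'(b)$ and $\varepsilon\hat h$ tends to $\rho\alpha^{[n]}+\sigma\beta^{[n]}$. The claim then follows from $\varepsilon^jG(\hat h)=0$.

In case (U), take
\[
A_0=\begin{pmatrix}\alpha_0&0\\0&\beta_0\end{pmatrix},\quad
A_1=\begin{pmatrix}\alpha_1&\varepsilon b_1\\\varepsilon b_2&\beta_1\end{pmatrix},\quad
u=\varepsilon^{-1}(\rho,\sigma),\quad v=\mathbf 1 .
\]
The row $uC=(\xi_1,\xi_2)$ does not depend on $\varepsilon$, and it can be given any value by the choice of $b_1,b_2$. The heads $x,y_i,z$ tend to $\xi_1+\xi_2$, $\gamma_i(\xi_1-\xi_2)$ and $0$, as required.

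In case (S), take $t=\alpha_1+\beta_1$, $q=\alpha_1\beta_1$, $(c,e)=\varepsilon(b_1,b_2)$ and $\varepsilon u=\rho(1,\alpha_1)+\sigma(1,\beta_1)$. Then $\varepsilon\hat h$ has the desired value. By \eqref{eq:CS}, the row $(x,y)$ does not depend on $\varepsilon$, and it is a linear function of $(b_1,b_2)$ with determinant $-\rho\sigma(\alpha_1-\beta_1)^2$. So it can be given any value.
\end{proof}

\subsection{Two auxiliary ideals}
We give the variables $s_0,s_1,r_0,r_1,r_2$ degree and length zero, and we speak of $s$-degree and $r$-degree for the usual gradings. Define ideals generated by forms in these variables:
\[
\fa=\big(F\in B[s] : \psi(F)(\alpha)=0\big),\qquad
\fr=\big(F\in B[r] : F(d)\in\fc\big).
\]
Both are homogeneous for degree and length, and they depend only on the parity of $n$. The ideal $\fa$ contains $\Delta$ and $D=d_2s_0^2-d_1s_0s_1+d_0s_1^2$. In case (S), put
\[
R'=cs_0+aes_1,\qquad R''=-qes_0+a(c+et)s_1 .
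\]
Then $\fa$ also contains $R'$, $aR''$, $eR''$, $tR''$ and $fR''$.

\begin{prop}\label{prop:a}
The ideal $\fa$ agrees locally with the ideal $\fa'$ generated by its elements of degree at most one.
\end{prop}

\begin{proof}
Let $F\in\fa$ be a form of $s$-degree $j$, and let $\fp\neq Z_+$ be a prime. We may multiply $F$ by elements of $Z\setminus\fp$ and subtract elements of $\fa'$. By Lemmas~\ref{lem:B} and~\ref{lem:psi}, the kernel of $\psi$ on $B[s]$ is generated by $\Delta\in\fa'$. So we may assume that $j\ge1$ and $\Delta\in\fp$.

\emph{Case} (U). We first reduce to $F\in\fc[s]$. This is immediate if $\fp$ does not contain $\fc\cap Z$. Otherwise, the involution shows that $\psi'(F)$ vanishes at both $\alpha$ and $\beta$. Thus $F=DF'$ over the fraction field of $\cA$. By the Dedekind--Mertens lemma, a power of the ideal $(d_0,d_1,d_2)$ multiplies the coefficients of $F'$ into $\cA$. By Lemma~\ref{lem:c}(2), this ideal of $\cA_\fp$ is the unit ideal or contains a regular sequence of length two. Either way $F'\in\cA_\fp[s]$. Since $D\in\fa'$, the reduction follows.

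Put $L=\alpha_1s_0-\alpha_0s_1$, and for $M\in\cT$ put
\[
R_M=\Delta\ev{MA_1}s_0-\Delta\ev{MA_0}s_1 .
\]
Then $\psi(R_M)=\chi(M)\zeta L$. Hence $R_M\in\fa'$ whenever the length of $M$ is congruent to $n-1$. At least one of the elements $t_i^2$ and $d_i$ lies outside $\fp$.

Suppose that $t_i^2\notin\fp$. The coprime polynomials $\zeta$ and $L$ both divide $\psi(F)$. The target of $\psi$ is generated by $1,\gamma_0,\gamma_1$ as a module over $\psi(\tB)$. Therefore $F$ lies in the ideal of $\tB[s]$ generated by $\Delta$, $R_1$, $R_{A_0^\circ}$ and $R_{A_1^\circ}$. After inverting $t_i$, we may replace $R_M$ by $t_iR_M=R_{t_iM}$ where needed, so that all four generators lie in $\fa'$. The part of $\tB[t_i^{-1}]$ of even excess is $B[t_i^{-2}]$. Taking this part of each multiplier gives $F\in\fa'_\fp$.

Suppose that $d_i\notin\fp$. Let $F_0,\dots,F_j\in\fc$ be the coefficients of $F$. The polynomial
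\[
\alpha_0^j\psi(F)=\alpha_0^j\psi(F)-s_0^j\,\psi(F)(\alpha)
\]
is a combination of the $\psi(F_l)L$ with multipliers in $\C[\alpha,s]$ of degree $j-1$ in $\alpha$. The same holds for $\alpha_1^j\psi(F)$. Since $\psi(d_i)^{2j}\in(\alpha_0^j,\alpha_1^j)$, the polynomial $\psi(d_i^{2j}F)$ is a combination of the $\psi(F_l)L$ with multipliers of odd degree in $t_0,t_1,\gamma_0,\gamma_1$. By Lemma~\ref{lem:c}(1), each $\psi(F_l)$ is a $\psi(B)$-combination of elements $\zeta\chi(M)$ with $M$ of length congruent to $n$. As $\chi$ is a graded surjection, we obtain $\psi(d_i^{2j}F)\in\psi(\fa')$. Hence $d_i^{2j}F\in\fa'$.

\emph{Case} (S). Suppose that the square of some short variable lies outside $\fp$. Then $B_\fp$ is a polynomial ring in two seeds over $Z_\fp$. The condition that defines $\fa$ applies separately to the coefficient of each monomial in these seeds. So $\fa_\fp$ is generated in degree zero.

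Otherwise $\Delta\in\fp$ gives $c\in\fp$, and so $q\notin\fp$. Using $D$, we reduce to the case $F=s_1^{j-1}(F_0s_0+F_1s_1)$. Using $\Delta$, we reduce further to $F_l=F_l'+cF_l''$ with $F_l',F_l''\in B$ free of $c$. We now expand $\psi(F)(\alpha)=0$ by means of $\alpha_1^2=\psi(t)\alpha_1-\psi(q)$, and find
\[
aF_0'+qeF_1''=0,\qquad F_1'=aeF_0''+etF_1''.
\]
Hence $F_1''=aG$ for some $G\in\tB$, and $F_0s_0+F_1s_1=F_0''R'+GR''$. Every monomial of $G$ has odd weight at least $-1$, so $G\in aB+eB+tB+fB$. Thus $F\in\fa'$.
\end{proof}

Let $\fc'=\fc$ in case (U), and let $\fc'=(c,ae,e^2,te,qef)$ in case (S).

\begin{prop}\label{prop:r}
The ideal $\fr$ agrees locally with the ideal $\fr'$ generated by $\fc'$, the form $\ell(\tau)$, and the forms $d_ir_j-d_jr_i$.
\end{prop}

\begin{proof}
Clearly $\fr'\subseteq\fr$. In case (S), the product of $ef$ with any packet lies in $\fc'$. So $\fc'_\fp=\fc_\fp$ in both cases. We may therefore work in $\cA_\fp[r]$, and assume that $\fp$ contains $\fc\cap Z$. If some $d_i$ is a unit, then the forms $d_ir_j-d_jr_i$ eliminate all variables but $r_i$. A form in $r_i$ alone that vanishes at $d_i$ is zero. Otherwise Lemma~\ref{lem:c}(2) applies. The form $\ell(\tau)$ eliminates one variable. What remains is a form in $r_j,r_l$ that vanishes at the regular sequence $d_j,d_l$, so it is a multiple of $d_jr_l-d_lr_j$.
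\end{proof}

The last result of this section handles the second condition of Lemma~\ref{lem:top}. Although the number of variables grows with $n$, the sheaves in its proof live on a fixed scheme.

\begin{prop}\label{prop:serre}
Let $n\gg0$, and let $\Phi\in P[r]$ be a form of $r$-degree $n-2$. Suppose that $\psi'(\Phi)$ vanishes at $r=\alpha*\beta$, $h=\rho\alpha^{[n]}+\sigma\beta^{[n]}$. Then $\Phi$ lies in the ideal generated by $\fr$ and $\ell(\bh_0),\dots,\ell(\bh_{n-2})$.
\end{prop}

\begin{proof}
The ring $\mathcal R=B[r]/\fr$ is the Rees algebra of $(d_0,d_1,d_2)\cA$. So $W=\operatorname{Proj}\mathcal R$ is an integral closed subscheme of $\mathbb P^2_{\cA}$. By Serre's theorems \cite[Exercise II.5.9, Theorem III.5.2]{Har}, there is a $j_0$ such that $H^0(W,\cO(j))=\mathcal R_j$ and the higher cohomology of $\cO(j)$ vanishes for all $j\ge j_0$. Take $n\ge j_0+5$.

At every point of $W$, the $n-1$ forms $\ell(\bh_i)$ are linearly independent as forms in $h$, because their coefficient matrix is in echelon form. Hence their Koszul complex, with terms
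\[
K_i=\textstyle\bigwedge^i\C^{n-1}\otimes\C[h]\otimes\cO(n-2-i),
\]
is a resolution of a sheaf $\mathcal F$ that is locally free in each $h$-degree. At the generic point of $W$, the common zeros of these forms are a plane. Over an extension field it is spanned by $\alpha^{[n]}$ and $\beta^{[n]}$. So the section of $\mathcal F$ defined by $\Phi$ vanishes generically, and hence everywhere.

Let $N_i$ be the kernel of $K_i\to K_{i-1}$. Three affine open sets cover $W$, so $H^3$ vanishes. Thus $H^2(N_2)$ is a quotient of $H^2(K_3)=0$. Since $H^1(K_2)=0$, we get $H^1(N_1)=0$. Therefore $\Phi$ lifts to $H^0(K_1)=\mathcal R_{n-3}[h]^{n-1}$, which is the claim.
\end{proof}

\section{Generators of Hidden Markov Ideals}\label{sec:main}

We can now state the precise form of our main result.

\begin{theorem}\label{thm:main}
For $n\gg0$, the ideal $\Is_n$ is generated in degree at most three. The ideal $\Iu_n$ is generated by its linear forms, its quadrics, and the $3\times3$ minors of the second and $(n-2)$-th flattenings.
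\end{theorem}

We will cancel the top form of an arbitrary relation by subtracting relations of the stated kinds. The following notation stays in force until the end of the proof.

\begin{hyp}\label{hyp}
The integer $n$ is sufficiently large. The ideal $\cJ\subseteq\cI\cap P^\bal$ of $P^\bal$ is generated by the balanced elements of $\cI$ of degree at most two, together with certain cubics. In case (U), these are the images under $\kappa$ of the minors in Theorem~\ref{thm:main}. In case (S), they are all balanced cubics in $\cI$.
\end{hyp}

In this section, a \emph{homogeneous} element of $P$ is homogeneous for degree, length and $h$-degree. Let $\tp(\cJ)$ be the span of the top forms of elements of $\cJ$. It is an ideal of $P^\bal$, and each of its nonzero homogeneous elements is the top form of an element of $\cJ$ of the same degree. Call a homogeneous $F\in P$ \emph{removable} if all its balanced multiples lie in $\tp(\cJ)$. A homogeneous $P$-combination of removable elements is removable.

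Suppose that $0\ne G\in\cI$ is homogeneous for degree and length. If all its balanced multiples lie in $\cJ$, then $\tp(G)$ is removable. By Lemma~\ref{lem:count}, this happens in each of the following situations:
\begin{enumerate}
\item[(a)] $G$ has degree one and $\ex(G)\le n-5$;
\item[(b)] $G$ has degree two and $\ex(G)\le0$;
\item[(c)] $G$ has degree two and $\ex(G)\le n-5$, and we are in case (S).
\end{enumerate}

Let $\nu\colon P\to B[s]$ send $h_i$ to $s_0^{n-i}s_1^i$. Its kernel is $H_2P$. A \emph{shift} of a form $R\in B[s]$ is an element of $\sum Bh_i$ whose image under $\nu$ is $R$ times a monomial in $s$.

\begin{lemma}\label{lem:shift}
Fix a form $R\in\fa$ that is homogeneous for length and has degree zero or one. Under Hypothesis~\ref{hyp}, every shift of $R$ is removable.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a shift. The element $\Delta\Lambda(\hat h)$ lies in $B$, and $\psi$ kills it by Lemma~\ref{lem:psi}. So it lies in $\Delta B$, and hence $b=\Lambda(\hat h)$ lies in $B$. Thus $\Lambda-b$ is an element of $\cI$ with top form $\Lambda$. Let $l$ be the length of $R$. Then $\Lambda-b$ has degree one and excess $l$, or degree two and excess $l-n$. So (a) or (b) applies when $n\geq l+5$.
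\end{proof}

We use this lemma only for finitely many forms, namely a fixed set of generators of $\fa'$ and the forms listed before Proposition~\ref{prop:a}.

\begin{example}
We continue Example~\ref{ex:four}. The form $D$ has three shifts $qh_i-ath_{i+1}+a^2h_{i+2}$, and $R'$ has four shifts $ch_i+aeh_{i+1}$. Multiplying the corresponding relations by $x$ gives seven more independent quadrics in $\Is_4$. The total of $21$ agrees with Critch's computation \cite{Cri}.
\end{example}

We extend the map $\mu$ of Lemma~\ref{lem:mu} linearly over $P$. The cubics enter in the next lemma.

\begin{lemma}\label{lem:cubics}
Under Hypothesis~\ref{hyp}, the generators of $H_3$ are removable. So is $\mu(\Psi)$, for every form $\Psi\in\fr'$ of $r$-degree $n-2$ that is homogeneous for degree and length.
\end{lemma}

\begin{proof}
Let $X_1,X_2,X_3$ and $Y_1,Y_2,Y_3$ be noncommutative polynomials of lengths $2$ and $n-2$, respectively. By multilinearity, $\cJ$ contains
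\begin{equation}\label{eq:dets}
\det\big(\kappa(p_{X_iY_j})\big)\quad\text{and}\quad\det\big(\kappa(p_{Y_jX_i})\big).
\end{equation}
We call the $X_i$ rows and the $Y_j$ columns. By Lemma~\ref{lem:FHL}, we may use an element of $C\cT$ as a row or column, and the corresponding entries lie in $B$. Take the rows $00,01,11$. A word with $i$ ones then gives the column $\bh_i$ plus a vector over $B$. So the generators of $H_3$ are top forms of elements of $\cJ$.

For the second claim, Lemma~\ref{lem:mu} reduces us to three kinds of elements:
\begin{enumerate}
\item[(i)] $\det(\bh_i,\bh_j,\mathbf b)$, where $\ell(\mathbf b)$ is one of the forms $d_lr_{l'}-d_{l'}r_l$;
\item[(ii)] $b\,\Gamma$, where $b$ is a generator of $\fc'$ and $\Gamma$ is a quadratic generator of $H_2$;
\item[(iii)] $\det(\bh_i,\bh_j,\tau)$.
\end{enumerate}
In (i), the vector $\mathbf b$ is, up to sign, the cross product of $\mathbf d=(d_2,-d_1,d_0)$ with a unit vector $\mathbf e$. So the determinant is $\pm\big((\bh_i\cdot\mathbf d)(\bh_j\cdot\mathbf e)-(\bh_i\cdot\mathbf e)(\bh_j\cdot\mathbf d)\big)$. It is removable because each $\bh_i\cdot\mathbf d$ is a shift of $D$.

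\emph{Case} (U). For (ii), the element $\Delta\Gamma$ is removable because $\Delta h_i$ is a shift of $\Delta$. By Lemmas~\ref{lem:c} and~\ref{lem:count}, it remains to show that $\Delta\ev M\Gamma\in\tp(\cJ)$ when $M$ has length $n-4$ and $\Gamma$ is a $2\times2$ Hankel minor. In the first determinant of \eqref{eq:dets}, take two rows and two columns that are words corresponding to $\Gamma$. Add the row $C$ and the column $CM$. The new row and column have entries in $B$, and they meet in $\Delta\ev M$. So the determinant has $h$-degree at most two, and its part of $h$-degree two is $\Delta\ev M\Gamma$.

The element in (iii) has excess two. By Lemma~\ref{lem:count}, it suffices to treat its product with $\ev N$, where $N=CM$ has length $n-2$. In \eqref{eq:dets}, take the rows $00,01,11$. As columns take a word with $i$ ones, a word with $j$ ones, and $N$. Adding the two determinants shows that $\tp(\cJ)$ contains
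\[
\det\Big(\bh_i,\ \bh_j,\ \big(\ev{A_wN+NA_w}\big)_{w=00,01,11}\Big).
\]
We have $A_wN+NA_w=C(\overline A_{w_1}\overline A_{w_2}M+MA_w)$. Since $\cT/C\cT$ is commutative and $\overline{A_w}+A_w=\tr A_w$, this is congruent to $(\tr A_w)N$ modulo $\Delta\cT$. So the displayed determinant differs from $\ev N\det(\bh_i,\bh_j,\tau)$ by elements treated in (ii).

\emph{Case} (S). For (ii), we may take $\Gamma=h_ih_{j+1}-h_{i+1}h_j$ with $0\le i,j<n$. The shifts $\Lambda_i=F_0h_i+F_1h_{i+1}$ of a form $F_0s_0+F_1s_1$ satisfy $h_{j+1}\Lambda_i-h_{i+1}\Lambda_j=F_0\Gamma$. Applying this to $R'$ and $fR''$ shows that $c\,\Gamma$ and $qef\,\Gamma$ are removable.

Next put $b_i=a^{n-1-i}\ev{A_1^iC}\in\tB$. From $Cv=cv+eA_1v$ we get $c\hat h_i+ae\hat h_{i+1}=ab_i$. It follows that $e\,\Gamma(\hat h)=b_j\hat h_i-b_i\hat h_j$. Let $t'$ be any short variable. Then $t'b_i$ and $t'b_j$ lie in $B$, and
\[
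t'e\,\Gamma-t'b_jh_i+t'b_ih_j\in\cI .
\]
This relation has degree two and excess two, so $t'e\,\Gamma$ is removable by (c).

For (iii), the Cayley--Hamilton theorem for $A_1$ shows that every $\bh_i\cdot\mathbf d$ vanishes at $\hat h$. Also $\tau\cdot\mathbf d=0$. Hence $\det(\bh_i,\bh_j,\tau)\in\cI$, and (c) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat each parity of $n$ separately. By Lemma~\ref{lem:matrix} and Proposition~\ref{prop:kappa}, we must show that $\cJ=\cI\cap P^\bal$. Let $G$ be a nonzero balanced element of $\cI$ that is homogeneous for degree, and put $F=\tp(G)$. Since $B\cap\cI=0$, the $h$-degree of $F$ is positive. It is enough to show that $F\in\tp(\cJ)$. Indeed, we can then lower the $h$-degree of $G$ by subtracting an element of $\cJ$, and conclude by induction.

If $F$ has constant coefficients, then $F\in H_3$ by Lemma~\ref{lem:top}(2), and Lemma~\ref{lem:cubics} applies. So assume that the coefficients of $F$ are balanced elements of $B$ of positive degree.

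By Lemma~\ref{lem:top}(1), we have $\nu(F)\in\fa$. Proposition~\ref{prop:a} and Lemma~\ref{lem:local} give $\nu(F)\in\fa'$. The $s$-degree of $\nu(F)$ is a positive multiple of $n$, and the fixed generators of $\fa'$ have $s$-degree at most $n$. Hence $\nu(F)=\nu(F_1)$ for a $P$-combination $F_1$ of shifts of these generators. We may take $F_1$ homogeneous of the same degree, length and $h$-degree as $F$. Then $F_1\in\tp(\cJ)$ by Lemma~\ref{lem:shift}.

The difference $F-F_1$ lies in $H_2P$. So it equals $\mu(\Phi)$ for a form $\Phi\in P[r]$ of $r$-degree $n-2$ whose coefficients in $B$ are balanced of positive degree. The conclusion of Lemma~\ref{lem:top}(2) holds for both $F$ and $F_1$. Since $\rho\sigma\eta^2\ne0$, Lemma~\ref{lem:mu} shows that $\Phi$ satisfies the hypothesis of Proposition~\ref{prop:serre}. Thus
\[
\Phi=\Phi'+\sum_i\ell(\bh_i)\Phi_i,
\]
where $\Phi'$ is a polynomial in $h$ with coefficients in $\fr$. After taking homogeneous components, these coefficients are balanced of positive degree. They lie in $\fr'$ by Proposition~\ref{prop:r} and Lemma~\ref{lem:local}. Moreover, $\mu(\ell(\bh_i)\Phi_i)\in H_3P$ by Lemma~\ref{lem:mu}. Lemma~\ref{lem:cubics} now shows that $\mu(\Phi)$ is removable. As it is balanced, it lies in $\tp(\cJ)$, and so does $F$.
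\end{proof}

We pass to larger alphabets by an inheritance argument in the style of \cite{LM,AR}.

\begin{corollary}\label{cor:alphabet}
If $\Iu_n$ is generated in degree at most three, then so is the ideal of the unconstrained model of length $n$ with $k=2$ and any $m\ge2$.
\end{corollary}

\begin{proof}
Identify $\C[p]$ with $\Sym(V^{\otimes n})$, where $V=\C^m$. The emission matrices are exactly the products of a $2\times2$ matrix with a $2\times m$ matrix. So the vanishing ideal $I(V)$ consists of the polynomials that every linear map $V\to\C^2$ sends into $\Iu_n$. Let $J(V)$ be generated by its elements of degree at most three. In each degree, $J\subseteq I$ are polynomial functors of $V$ that agree on $\C^2$. Hence they have the same isotypic components for all partitions with at most two rows.

By Schur--Weyl duality, the other isotypic components of $V^{\otimes nj}$ are spanned by tensors that alternate in some three positions. These positions meet at most three of the $j$ blocks of length $n$. So the image of such a tensor in $\Sym^j(V^{\otimes n})$ is a combination of forms of degree at most three that are killed by every map $V\to\C^2$. These forms lie in $J(V)$. Therefore $J=I$.
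\end{proof}

Theorem~\ref{thm:intro} follows from Theorem~\ref{thm:main}, Corollary~\ref{cor:alphabet} and Proposition~\ref{prop:lower}.

\subsection{Discussion}
Since only finitely many lengths are excluded, our theorem implies that one degree bound holds for $\Is_n$ and $\Iu_n$ for all $n$. We have not computed the threshold $n_0$. It is determined by the fixed ideals of Section~\ref{sec:properties} and the scheme $W$. Some threshold is needed, because $\Iu_3$ is generated by a quartic.

Our upper bound does not cover the periodic model, stochastic models with $m>2$, or models with $k>2$. The main obstacle for $k>2$ is that the identities \eqref{eq:jordan} are special to $2\times2$ matrices. Proposition~\ref{prop:lower} shows that any general bound must be at least $k+1$. We propose the following replacement for the conjectures on quadratic generation.

\begin{conjecture}
For fixed $k$ and $m$, the vanishing ideals of the stochastic, unconstrained and periodic models are generated in degree bounded independently of $n$.
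\end{conjecture}

\end{document}
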